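\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\ind}{ind}

\title{Lagrangian matching invariants versus Seiberg--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
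We compute all the Lagrangian matching invariants of $S^1\times Y$, for any three-manifold $Y$ with $b_1>0$ and any circle-valued Morse function with connected fibres and no extrema. On $\spinc$-structures pulled back from $Y$ they equal the Turaev torsion, which extends Perutz's Meng--Taubes formula. On the others they agree with the Seiberg--Witten invariants, except when $c_1$ evaluates to $2$ on the fibre. It follows that the conjectured equality of the two invariants is false, and that Lagrangian matching invariants depend on the fibration. We also give counterexamples with zero-dimensional moduli spaces, some of them simply connected with $b^+>1$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{P1,P2}, Perutz attached Lagrangian matching invariants $\LM_{(X,\pi)}$ to a broken fibration $\pi$ on a four-manifold $X$. He conjectured that they equal the Seiberg--Witten invariants of $X$, and so do not depend on $\pi$. A principal piece of evidence is Theorem E of \cite{P2}, which treats pulled-back $\spinc$-structures on $S^1\times Y$ when $H_1(Y;\Z)\cong\Z$. That paper ends by asking about general $Y$ with $b_1>0$.

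We shall compute the invariants of $S^1\times Y$ for every such $Y$ and every admissible $\spinc$-structure, pulled back or not. The answer shows that the conjecture is false, and says exactly where it fails for these manifolds. We shall not determine the relation between the two theories for an arbitrary broken fibration.

\subsection{The invariants}
Let $(X,\pi)$ be a broken fibration on a closed oriented four-manifold, with connected fibres. Write $F$ for the class of a regular fibre and $Z$ for the union of the critical circles. The Taubes map identifies $\spinc$-structures $\fs$ with classes $\beta\in H_2(X,Z;\Z)$ such that $\partial\beta=[Z]$: on $X\setminus Z$, $\fs$ is the canonical structure twisted by the dual of $\beta$. Define the \textbf{degree} $d$ of $\fs$ by
\[ \langle c_1(\fs),F\rangle=2d. \]
Then $\beta$ meets a fibre of genus $g$ in $\nu=d+g-1$ points. Following \cite[Section 4.2]{P2}, call $\fs$ \textbf{admissible} if $\beta$ meets every component of every regular or nodal fibre non-negatively, and either $d>0$, or $2\nu\le g-1$ on every regular fibre.

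For admissible $\fs$, the invariant $\LM(\fs)$ counts pseudo-holomorphic sections, in the class $\beta$, of the family of $\nu$th symmetric products of the fibres, with Lagrangian matching conditions along $\pi(Z)$. It is a linear form on $\Z[U]\otimes\Lambda^*I_\pi$. Here $U$ is the condition of passing through a point, and $I_\pi\subset H_1(X;\Z)$ is generated by loops in fibres. The form is homogeneous of degree
\[ \dim(\fs)=\tfrac14\big(c_1(\fs)^2-2\chi(X)-3\sigma(X)\big). \]
We write $\LM(\fs)=cU^j$ if it takes the value $c$ on $U^j$ and vanishes on monomials involving $I_\pi$. We restrict the Seiberg--Witten invariant $\SW(\fs)$ to the same algebra. When $b^+=1$ we use Taubes' chamber, as in \cite[Section 6.1]{P2}. The conjecture is that $\LM(\fs)=\pm\SW(\fs)$ for all admissible $\fs$.

\subsection{Results}
Let $Y$ be a closed, connected, oriented three-manifold. Let $f\colon Y\to S^1$ be a Morse function with connected fibres, distinct critical values and no local extrema. Such functions exist precisely when $b_1(Y)>0$. Put $X=S^1\times Y$ and $\pi=\mathrm{id}\times f$.

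Every $\spinc$-structure on $X$ is uniquely of the form $\ft+b$, by which we mean the pullback of $\ft\in\spinc(Y)$ twisted by the dual of $b\in H_2(Y;\Z)\subset H_2(X;\Z)$. Its degree is that of $\ft$, and $\dim(\ft+b)=\langle c_1(\ft),b\rangle$.

Let $\tau\colon\spinc(Y)\to\Z$ be Turaev's torsion function \cite{Tu1}. If $b_1(Y)=1$, we choose the direction of expansion and the overall sign so that $\tau(\ft)=0$ for $d\ll0$ and $\tau(\ft)=d$ for $d\gg0$. Put $\delta=1$ if $b_1(Y)=1$, and $\delta=0$ otherwise.

\begin{TheoremA}
The Lagrangian matching invariants of $S^1\times Y$, in an admissible degree $d$, are as follows.
\begin{enumerate}
\item $\LM(\ft)=\pm\tau(\ft)$, with a sign depending only on $d$.
\item If $d\ge2$ and $k\ge1$, then $\LM(\ft+kF)=\pm\,\delta d\;U^{kd}$.
\item If $d=1$ and $k\ge1$, then $\LM(\ft+kF)=\pm(\tau(\ft)-\delta)\,U^{k}$.
\item $\LM(\ft+b)=0$ in all other cases.
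\end{enumerate}
In cases (1), (2) and (4) one has $\LM=\pm\SW$. In case (3), $\SW(\ft+kF)=\pm\,\delta\,U^k$.
\end{TheoremA}

Theorem E of \cite{P2} is the case $H_1(Y;\Z)\cong\Z$ of (1). Case (3) yields the first of three families of counterexamples.

\begin{TheoremB}
Lagrangian matching invariants need not equal Seiberg--Witten invariants, even up to sign, and they depend on the fibration. In each of the following examples $\fs$ is admissible for the fibrations mentioned.
\begin{enumerate}
\item[(a)] Let $X=T^2\times\Sigma_g$ with $g\ge2$, and $\beta=g[T^2]+k[\Sigma_g]$ with $k\ge1$. Then $\SW(\fs)=0$. The projection to $T^2$ has $\LM(\fs)=\pm\binom{2g-2}{g}U^k$, while another fibre bundle $X\to T^2$ has $\LM(\fs)=0$.
\item[(b)] Let $X=S^2\times\Sigma_g$ with $g=2n+1\ge3$, and $\beta=n[S^2]+[\Sigma_g]$. Then $\dim(\fs)=0$ and $\SW(\fs)=\pm2^g$. The projection to $S^2$ has $\LM(\fs)=0$, while the projection to $\Sigma_g$ has $\LM(\fs)=\pm2^g$.
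\item[(c)] For every $g\ge3$ there is a genus $g$ Lefschetz fibration $X\to S^2$, with $X$ simply connected and $b^+=2g-1$, and a $\spinc$-structure with $\dim(\fs)=0$, $\SW(\fs)=\pm1$ and $\LM(\fs)=0$.
\end{enumerate}
\end{TheoremB}

Example (a) has positive dimension, (b) has $b^+=1$, and (c) has a reducible fibre. It remains plausible that $\LM(\fs)=\pm\SW(\fs)$ when $b^+>1$, $\dim(\fs)=0$, $d\neq0$ and all nodal fibres are irreducible. We prove this only for the fibrations of Theorem A.

\subsection{Relation to earlier work}
Perutz's proof of Theorem E uses Donaldson's topological field theory \cite{Don}. In \cite{P1} he announces, without proof, a Floer homology for $(Y,f)$ whose Euler characteristic is the Turaev torsion. Lekili \cite{Lek} identifies that homology with Heegaard Floer homology in the extremal degree, where $\nu=0$ on the fibre of least genus. Mark \cite{Mar} and Nguyen \cite{Ngu} express sums of three-dimensional Seiberg--Witten invariants as intersection numbers in symmetric products, and Salamon \cite{Sal} treats mapping tori. To separate individual $\spinc$-structures we reduce Perutz's intersection number to the count of flow lines introduced by Hutchings and Lee \cite{HL}.

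Cases (2) and (3) rest on Bertram and Thaddeus' quantum product for symmetric products \cite{BT}, which we extend to local coefficients. The exceptional case $d=1$ is that of minimal Chern number one. A correction term in that case is familiar from mirror maps and quasimap wall-crossing; see \cite{CK}.

For Lefschetz fibrations over $S^2$, Usher \cite{Ush} proves that the count of sections equals Taubes' Gromov invariant when $\omega\cdot\beta<\omega\cdot F$. The inequality serves to exclude curves with components in a fibre. It fails for the fibrations with fibre $\Sigma_g$ in (a) and (b). It excludes such curves only if the fibres are irreducible, and (c) shows that some such proviso is needed.

\subsection{Plan of the paper}
Section \ref{quantum} describes the operator $U$ on the quantum cohomology of a symmetric product with local coefficients. Section \ref{flow} computes the intersection numbers of Perutz's correspondences. The two are combined in Section \ref{product} to prove Theorem A, and Section \ref{examples} proves Theorem B. Throughout we take from \cite{P1,P2} the construction of the invariants, their independence of auxiliary choices, and their field theory.

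\section{Quantum cohomology with local coefficients}\label{quantum}

Let $\Sigma$ be a curve of genus $g$, let $d\ge1$, and put $n=d+g-1$ and $M=\sym^n(\Sigma)$. Let $\AJ\colon M\to J=\mathrm{Pic}^n(\Sigma)$ be the Abel--Jacobi map. We write $\Lambda=H^*(J;\C)=\Lambda^*H^1(\Sigma;\C)$, and $\theta\in\Lambda$ for the theta class. The class $\eta\in H^2(M)$ is dual to the divisor $\delta_x=x+\sym^{n-1}(\Sigma)$. The cohomology of $M$ is spanned by the classes $\eta^jy$ with $y\in\Lambda$ \cite{Mac}. Poincar\'e's formula \cite{ACGH} reads
\begin{equation}\label{poincare}
\AJ_*(\eta^jy)=\frac{\theta^{\,j-d+1}}{(j-d+1)!}\,y,
\end{equation}
the right-hand side being zero for $j<d-1$. A line in a linear system has $\eta$-degree $1$ and Chern number $d$. We record its multiples by a variable $q$ of degree $2d$.

A flat unitary line bundle $\ell$ on $\Sigma$ induces one on $M$, with fibre $\bigotimes\ell_{x_i}$ at $\sum x_i$. This is pulled back from a flat bundle on $J$. We call all three $\ell$. Now $H^*(M;\ell)$ is the symmetric part of $H^*(\Sigma;\ell)^{\otimes n}$. Hence
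\begin{equation}\label{concentration}
\text{if $\ell$ is non-trivial, then $H^*(J;\ell)=0$ and $H^*(M;\ell)$ is concentrated in degree $n$;}
\end{equation}
the latter group vanishes altogether when $g=1$.

The quantum cohomology of $M$ acts on $H^*(M;\ell)[q]$. One counts the usual spheres $u$, weighted by parallel transport in $\ell$ from $u(0)$ to $u(\infty)$. Let $U$ be the action of $\eta$, and put $P=\AJ^*\AJ_*$. For trivial $\ell$ the following lemma is contained in \cite{BT}.

\begin{Lem}\label{U}
Classes in $H^1(M)$ act on $H^*(M;\ell)[q]$ by cup product, and
\[ U=\begin{cases}\eta+qP,& d\ge2,\\ \eta+q(P-1),& d=1.\end{cases} \]
\end{Lem}

\begin{proof}
Take $\Sigma$ to be Brill--Noether general, and let $W=M\times_JM$. The stratum of $W$ on which $h^0=d+j$ has complex dimension
\[ g-j(d+j)+2(d+j-1)=n+d-1-j(d+j-2), \]
if it is non-empty. So $\dim W=n+d-1$. One top-dimensional component, $W_0$, is the closure of the stratum $j=0$; it is the diagonal when $d=1$. There is one more, $W_1$, exactly when $d=1$ and $g\ge2$. It lies over the locus $\{h^0\ge2\}\subset J$, which by Serre duality is the image of $\sym^{g-2}(\Sigma)$. Near a general point of that locus, $\AJ$ is the blow-up of a submanifold of codimension two.

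For $k\ge1$, the coefficient of $q^k$ in $U$ is given by the pseudocycle of pairs $(u(0),u(\infty))$, where $u$ is a sphere of degree $k$ with $u(1)\in\delta_x$. Holomorphic spheres lie in fibres of $\AJ$. By Gromov compactness, if we use a small generic perturbation of the complex structure, the pseudocycle lies in a regular neighbourhood of $W$. The weights then agree with the canonical identification of the two pullbacks of $\ell$ over that neighbourhood. So the operator is determined by a class in $H_{2(n+kd-1)}(W)$. This group vanishes for $k\ge2$. For a class in $H^1(M)$ the corresponding group is $H_{2(n+kd)-1}(W)$, which vanishes for all $k\ge1$.

For $k=1$ we must find the multiplicity of each top component. Suppose that a general point $(D,D')$ of the component has $D\ne D'$. The only stable map of degree one over it is the line joining $D$ to $D'$, parametrised by the condition $u(1)\in\delta_x$. The normal bundle of this line is a sum of line bundles of degree $\ge-1$, so the map is regular and the multiplicity is $1$. When $d=1$, no sphere passes through a general point of $M$, so the diagonal has multiplicity $0$.

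The operator $P$ is given by the pullback of the diagonal of $J$ under $\AJ\times\AJ$. This map is transverse to the diagonal at general points of $W_0$, and also of $W_1$, by the blow-up description. So every top component has multiplicity $1$ in $P$. Comparing multiplicities gives the formula.
\end{proof}

\section{Vanishing cycles and gradient flow lines}\label{flow}

Let $(Y,f)$ be as in Theorem A. Choose a metric, standard near the critical points, whose gradient flow is Morse--Smale and has non-degenerate closed orbits. List the critical points $p_1,\dots,p_r$ in cyclic order. Let $\Sigma_i$ be a regular fibre just before $p_i$, of genus $g_i$. Fix $d$ such that every $\nu_i=d+g_i-1$ is non-negative, and put $M_i=\sym^{\nu_i}(\Sigma_i)$. Perutz's construction gives a Lagrangian correspondence $V_i\subset M_i\times M_{i+1}$ for each $i$, with indices read modulo $r$.

If $f$ has no critical points, take $r=1$ and let $V_1$ be the graph of the monodromy. The arguments below apply, with the action of the monodromy in place of the maps attached to critical points. We shall not mention this case separately.

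\subsection{A topological model}
Consider one critical point $p$, with critical level $\Sigma_p$. Let $\Sigma$ and $\bar\Sigma$ be the adjacent regular fibres, of genera $g$ and $g-1$. The flow defines maps
\[ \rho\colon\Sigma\to\Sigma_p,\qquad\bar\rho\colon\bar\Sigma\to\Sigma_p. \]
The first collapses a non-separating circle $\gamma$ to $p$. The second identifies two points $p^\pm$. Put $M=\sym^n(\Sigma)$ and $\bar M=\sym^{n-1}(\bar\Sigma)$. We compare the vanishing cycle $V\subset M\times\bar M$ with
\[ C=\{(D,\bar D):\rho(D)=\bar\rho(\bar D)+p\}. \]
Fix small discs about $p^\pm$, and let $O\subset\bar M$ be the set of divisors avoiding them. Over $O$ we have $C=\{(\bar D+x,\bar D):x\in\gamma\}$. The following refines \cite[Remark 4.2]{P1}.

\begin{Lem}\label{model}
$V$ is isotopic to a cycle which lies in any prescribed neighbourhood of $C$ and coincides with $C$ over $O$.
\end{Lem}

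\begin{proof}
Let $E\to\Delta$ be the family of curves with central fibre $\Sigma_p$ which is $\{zw=t\}$ near the node and a product elsewhere. Let $\mathcal H$ be its relative Hilbert scheme of $n$ points. By \cite{P1}, $t\colon\mathcal H\to\Delta$ is a Morse--Bott function with critical manifold $\bar M$, and the cycle map sends $\bar D$ to $\bar\rho(\bar D)+p$. The cycle $V$ is defined by symplectic parallel transport along the positive real axis, which is a reparametrised gradient flow of $\operatorname{Re}t$. Thus $V$ is the set of pairs $(D,\bar D)$ such that $t(D)=\epsilon$ and $D$ flows down to $\bar D$.

For any Hermitian metric, the gradient flow of $\operatorname{Re}t$ preserves $\operatorname{Im}t$. We may therefore change the metric and shrink $\epsilon$, at the cost of an isotopy. Near the closure of $O$, the space $\mathcal H$ is a product of the $(z,w)$-chart with an open subset of $\bar M$, and $t=zw$. Use a product metric there. For small $\epsilon$, the part of $V$ over $O$ is then the product of $O$ with the circle $\{w=\bar z,\ |z|^2=\epsilon\}$.

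Identify $\Sigma$ with $E_\epsilon$ by diffeomorphisms which send $\gamma$ to this circle, agree with $\rho$ outside a thin annulus, and converge to $\rho$ as $\epsilon\to0$. The flow lines defining $V$ shrink uniformly as $\epsilon\to0$. So $\rho(D)$ becomes uniformly close to $\bar\rho(\bar D)+p$ on $V$, which is what we need.
\end{proof}

Orient $V$ by an orientation of $\gamma$ and the complex orientation of $\bar M$.

\subsection{The intersection number}
A \textbf{cyclic path} is a family of divisors on the regular fibres of $f$, of degrees $\nu_i$, which is continuous between critical values and is matched by $V_i$ across $f(p_i)$. By Lemma \ref{model} it sweeps out a $1$-chain in $Y$ with boundary $\sum(-1)^{\ind p_i}p_i$. The classes of such chains form a torsor for $H_1(Y;\Z)$. The three-dimensional Taubes map identifies this torsor with $\spinc(Y)$, and we denote a class by the corresponding $\ft$. The map $\pi$-section $\mapsto\beta$ of \cite[Section 4.3]{P2} is defined by the same recipe: one moves a section into the region $O$, where the chain it sweeps out is evident.

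A point $(D_1,\dots,D_r)$ with $(D_i,D_{i+1})\in V_i$ for all $i$ determines a cyclic path. These points form the intersection of $\prod V_i$ with a diagonal. Let $N(\ft)$ be the part of the algebraic intersection number lying in the class $\ft$.

\begin{Prop}\label{torsion}
There is a sign $\varepsilon$, independent of $\ft$ and of $d$, such that $N(\ft)=\varepsilon\,\tau(\ft)$.
\end{Prop}

\begin{proof}
\textbf{Step 1.} We first describe the set $S$ of solutions with each $V_i$ replaced by its model $C_i$. Let $(D_i)\in S$. Each point of a $D_i$ either flows forward to a point of $D_{i+1}$, or flows into a critical point of index $2$.

Suppose that some point of the configuration lies on an arc ascending from a critical point of index $2$. By the Morse--Smale condition, this arc never reaches another critical point. All its later intersections with the $\Sigma_i$ therefore belong to the finite configuration, so the trajectory is closed. This is absurd. Reversing the flow excludes the arcs descending from critical points of index $1$ in the same way.

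So at each critical point $\bar D$ avoids $p^\pm$, and $D$ has exactly one point on $\gamma$, of multiplicity one. Hence an element of $S$ consists of
\begin{itemize}
\item flow lines which pair the critical points of index $1$ bijectively with those of index $2$, and
\item finitely many simple closed orbits, with positive multiplicities.
\end{itemize}
Conversely, any such collection of the right degree lies in $S$. By non-degeneracy each is isolated, so the compact set $S$ is finite.

Apply Lemma \ref{model} with discs which avoid the divisors occurring in $S$. If the neighbourhoods of the $C_i$ are small enough, all solutions for the isotoped $V_i$ lie near $S$, where $V_i=C_i$. So $N(\ft)$ is the sum of the local indices of the elements of $S$ in the class $\ft$.

\textbf{Step 2.} Near an element of $S$, each $M_i$ is a product of symmetric products of discs. The intersection problem splits into one factor for each flow line and each closed orbit. The only odd-dimensional factors are the $r$ circles $\gamma$. Up to a sign which depends only on $f$ and the orientations of these circles, the flow lines therefore contribute the product of their Morse signs and the sign of the pairing. This is the corresponding term in the determinant of the Novikov differential $\partial$.

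An orbit of multiplicity $m$, with return map $\phi$ on a disc $B$, contributes the fixed point index of the induced map $\phi_m$ on $\sym^m(B)$. This index is computed in \cite{Sal}; here is a short argument. Pull back the graph of $\phi_m$ and the diagonal along $B^m\times B^m\to\sym^m(B)\times\sym^m(B)$, which has degree $(m!)^2$. They become the sums, over permutations $\sigma$, of the graphs of $\sigma\phi^{\times m}$ and of $\sigma$. Hence
\[ \ind(\phi_m)=\frac1{m!}\sum_\sigma\ind(\sigma\phi^{\times m}). \]
Each summand is a product of factors $\ind(\phi^j)$, one for each cycle of $\sigma$, where $j$ is its length. It follows that
\[ \sum_{m\ge0}\ind(\phi_m)z^m=\exp\sum_{j\ge1}\ind(\phi^j)\frac{z^j}{j}. \]
The product of these series over all simple closed orbits, with $z$ replaced by the homology class of the orbit, is the zeta function $\zeta$ of the flow.

\textbf{Step 3.} We have shown that $N(\ft)$ is the coefficient of $\ft$ in $\pm\zeta\cdot\det\partial$, with one sign for all $\ft$. The theorem of Hutchings and Lee \cite[Theorem 1.7 and Section 4]{HL} says that $\zeta\cdot\det\partial$ is the Turaev torsion, up to an overall sign, with the same indexing by $\spinc$-structures. When $b_1=1$ it is the expansion which vanishes for $d\ll0$.
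\end{proof}

\subsection{Local coefficients}
Let $\chi$ be a unitary character of $H_1(Y;\Z)$, and $\ell$ a flat line bundle on $Y$ with holonomy $\chi$. Trivialise $\ell$ at the critical points, and write $\chi(\ft)$ for the holonomy along a chain in the class $\ft$. Put $H_i=H^*(M_i;\ell)$. By Lemma \ref{model}, the pullbacks of $\ell$ from $M_i$ and from $M_{i+1}$ are identified over $V_i$. So $V_i$ defines a push-pull map $\Phi_i^0\colon H_i\to H_{i+1}$. It has degree $+1$ if the genus increases and $-1$ if it decreases.

Put $T^0=\Phi^0_r\cdots\Phi^0_1$. The Lefschetz trace formula and Proposition \ref{torsion} give the supertrace
\begin{equation}\label{lefschetz}
\str T^0=\varepsilon\sum_{\deg\ft=d}\chi(\ft)\,\tau(\ft).
\end{equation}
The sign $\varepsilon$ (which may differ from the previous one) is independent of $\chi$ and of $d$, since the parities of the dimensions involved do not depend on $d$.

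\section{Lagrangian matching invariants for $S^1\times Y$}\label{product}

\subsection{A trace formula}
Fix an admissible degree $d$. Under the PSS isomorphism \cite{PSS}, a point constraint on a fibre $\Sigma_i$ acts on $H_i[q]$ as the quantum product $U$ by $\eta$. A loop in $\Sigma_i$ acts as the corresponding class in $H^1(M_i)$. We place all point constraints on $\Sigma_1$.

\begin{Prop}\label{trace}
$\LM(\ft+b)=0$ unless $b=kF$ with $k\ge0$. For each $\chi$ there are $\C[q]$-linear maps $\Phi_i\colon H_i[q]\to H_{i+1}[q]$, homogeneous for $\deg q=2d$ and equal to $\Phi_i^0$ modulo $q$, such that $T=\Phi_r\cdots\Phi_1$ satisfies
\begin{equation}\label{traceformula}
\sum_{k\ge0}q^k\sum_{\deg\ft=d}\chi(\ft)\,\LM(\ft+kF)(U^j)=\pm\str(U^jT).
\end{equation}
The sums are finite, and the sign depends only on $d$. Monomials involving $I_\pi$ are computed by inserting classes of $H^1(M_i)$ into the composite.
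\end{Prop}

\begin{proof}
As in \cite[Section 6.3]{P2}, take the two-form, the matching conditions and the relative pin structure to be pulled back along the circle factor of $X$. A section is then a family of maps $u_i\colon S^1\times I_i\to M_i$, where the $I_i$ are the intervals between critical values, matched by the $V_i$. Its restriction to a point of the circle factor is a cyclic path, whose class is the $\ft$ in $\fs=\ft+b$. We weight the section by the holonomy $\chi(\ft)$ of that path. These weights are homotopy invariant and multiplicative under gluing. So the gluing law and PSS isomorphism of \cite[Sections 3.8 and 3.9]{P2} hold with coefficients in $\ell$.

Cut the base torus along one circle in each $S^1\times I_i$, and use small autonomous Hamiltonians on the necks. The Floer complexes then have no non-contractible generators. So only sections whose loops $u_i(\cdot,s)$ are all contractible can contribute. The piece of the base containing $S^1\times f(p_i)$ gives a map $\Phi_i$, which counts discs in $M_i\times M_{i+1}$ with boundary on $V_i$.

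By \cite[Section 4.1.1]{P2}, every such disc is homotopic to a sphere. If its area is $k$, then it has Maslov index $2dk$ and adds $kF$ to $\beta$. Holomorphic discs have $k\ge0$, and they are constant if $k=0$. The constant discs give $\pm\Phi_i^0$, the sign comparing two orientations of the connected manifold $V_i$. We absorb this sign into $\Phi_i$.

Thus the contributing sections have $b=kF$ with $k\ge0$, and energy $k$. By Gromov compactness only finitely many $\ft$ occur for each $k$. Gluing the pieces back together gives the supertrace.
\end{proof}

\begin{proof}[Proof of Theorem A, (1) and (4)]
Take $j=0$ and compare the constant term of \eqref{traceformula} with \eqref{lefschetz}. Since $\chi$ is arbitrary, this gives (1). For (4), it remains to consider $b=kF$ with $k\ge1$ and $d\le0$. If $d<0$, then $\dim(\ft+kF)=2kd$ is negative. If $d=0$, admissibility forces all $\nu_i=0$. The $M_i$ are then points, and only $k=0$ occurs.
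\end{proof}

\subsection{The module structure}\label{module}
From now on $d\ge1$. Consider a critical point, with $\gamma\subset\Sigma$ and $\bar\Sigma$ as in Section \ref{flow}. Let $e\in H^1(\Sigma)$ be dual to $\gamma$, so that $H^1(\bar\Sigma)=e^\perp/e$, and choose $e^*$ with $e\cdot e^*=1$. The map $\Phi_i$ commutes with $U$, and up to Koszul signs with the action of $e^\perp$. This is the statement that constraints can be moved across a matching condition \cite[Sections 3.9 and 6.3]{P2}. The classical map $\Phi_i^0$ has the same properties, with $\eta$ in place of $U$.

Suppose that $\chi$ is trivial on both fibres. Lemma \ref{model} shows that the genus-raising map $\Phi_i^0$ sends $1$ to $\pm e$. The genus-lowering map sends $1$ to $0$ and $e^*$ to $\pm1$. These signs do not depend on $d$. Since $\deg q\ge2$, the map $\Phi_i$ takes the same values.

Accordingly, define a map $A_i$ between the exterior algebras of the two fibres as follows, with the signs just described. In the genus-raising direction it is $y\mapsto\pm e\wedge y$. In the other direction it is $y+e^*\wedge y'\mapsto\pm\bar y'$, where $y,y'\in\Lambda^*(e^\perp)$ and the bar denotes reduction modulo $e$. Then
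\begin{equation}\label{formula}
\Phi_i(U^jy)=U^jA_i(y),\qquad\Phi_i^0(\eta^jy)=\eta^jA_i(y)\qquad(y\in\Lambda).
\end{equation}
Each $A_i$ is independent of $d$. It commutes with multiplication by the theta classes, because $\theta_\Sigma=\theta_{\bar\Sigma}+e\wedge e^*$.

\begin{Rk}
When $d=1$, discs of Maslov index $2$ might seem to spoil the commutation with $U$ by a term $cq\Phi_i$, where $c$ is a constant attached to $V_i$. In fact $c=0$. By Lemma \ref{U}, $U$ kills the point class on both sides. On the other hand, the genus-raising map followed by $e^*$ sends the point class to plus or minus the point class.

Also, changing the background class of the relative pin structure could replace $q$ by $-q$ in Lemma \ref{U}. Below we use the formula for $U$ only on $\Sigma_1$, so this would affect only the signs left unspecified in Theorem A.
\end{Rk}

\subsection{Computing the traces}
\begin{Lem}\label{nontrivial}
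Suppose that $\chi$ is non-trivial on some $\Sigma_i$, and let $k\ge1$. Then
\[ \str(U^{kd}T)=\begin{cases}0,&d\ge2,\\(-q)^k\str T^0,&d=1.\end{cases} \]
\end{Lem}

\begin{proof}
Suppose first that $\chi$ is non-trivial on $\Sigma_1$. By \eqref{concentration}, $H_1$ lies in a single degree, so $T=T^0$, and $\eta$ and $P$ act as zero. By Lemma \ref{U}, $U=0$ if $d\ge2$ and $U=-q$ if $d=1$.

Suppose next that $\chi$ is trivial on $\Sigma_1$. Triviality is preserved when the genus decreases. So some genus-raising $\Phi_i$ passes from a fibre on which $\chi$ is trivial to one on which it is not. The class $\Phi_i(1)$ has degree $1$. But $H_{i+1}$ lies in degree $\nu_{i+1}\ge1$, and it vanishes if $\nu_{i+1}=1$, since the fibre is then a torus. Hence $\Phi_i(1)=0$. As $1$ generates $H_i[q]$ under $U$ and $H^1(M_i)$, we get $\Phi_i=0$. So $T=T^0=0$.
\end{proof}

Since the fibres of $f$ are connected, $I_\pi$ is the kernel of $f_*\colon H_1(Y;\Z)\to\Z$. If $b_1(Y)=1$, it is the torsion subgroup $G$, and the $\spinc$-structures of degree $d$ form a $G$-torsor.

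\begin{Lem}\label{trivial}
Suppose that $b_1(Y)=1$ and $\chi=1$, and let $k\ge1$. With $\varepsilon$ as in \eqref{lefschetz},
\[ \str(U^{kd}T)=\begin{cases}\varepsilon\,d\,|G|\,q^k,&d\ge2,\\(-q)^k\big(\str T^0-\varepsilon|G|\big),&d=1.\end{cases} \]
\end{Lem}

\begin{proof}
Let $A=A_r\cdots A_1$. This endomorphism of $\Lambda=\Lambda^*H^1(\Sigma_1)$ preserves degree and commutes with $\theta$. By \eqref{formula} and \eqref{poincare},
\[ T^0\eta=\eta T^0,\qquad T^0\AJ^*=\AJ^*A,\qquad\AJ_*T^0=A\,\AJ_*. \]
So $T^0$ commutes with $P$, and hence with $U$. The maps $T$ and $T^0$ both commute with $U$ and agree on the image of $\Lambda$, which generates $H_1[q]$ under $U$. Thus $T=T^0$.

Put $\tilde U=\eta+qP$, and expand $\str(\tilde U^mT)$ for $m\ge1$. The term $\eta^mT$ raises degree and has no trace. Any other term is $q^k\eta^{j_0}P\eta^{j_1}\cdots P\eta^{j_k}T$ for some $k\ge1$. By cyclicity, its supertrace is $q^k$ times the supertrace on $\Lambda$ of
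\[ A\cdot\prod_{j}\AJ_*\eta^{j}\AJ^*,\qquad j=j_1,\dots,j_{k-1},\ j_0+j_k. \]
By \eqref{poincare}, the factor $\AJ_*\eta^j\AJ^*$ is zero for $j<d-1$, is the identity for $j=d-1$, and raises degree for $j>d-1$. So a term contributes only if every $j$ equals $d-1$. This forces $m=kd$ and leaves $d$ choices for $(j_0,j_k)$. We conclude that
\[ \str(\tilde U^{kd}T)=d\,q^k\str A\qquad(k\ge1). \]
If $d\ge2$, then $U=\tilde U$. If $d=1$, then $U=\tilde U-q$, and the binomial theorem gives
\[ \str(U^kT)=(-q)^k(\str T-\str A). \]

It remains to find $\str A$, which does not depend on $d$. For $d\gg0$, the space $M_1$ is a $\PS^{d-1}$-bundle over the Jacobian, and so $\str T^0=d\str A$. In that range $\tau(\ft)=d$, so \eqref{lefschetz} gives $\str T^0=\varepsilon d|G|$. Hence $\str A=\varepsilon|G|$.
\end{proof}

\begin{proof}[Proof of Theorem A, (2) and (3)]
First consider a monomial containing a loop $\lambda\subset\Sigma_i$. If $\lambda$ is torsion in $H_1(Y;\Z)$, the invariant vanishes on it by linearity. Otherwise the characters with $\chi(\lambda)\ne1$ are dense. For these, $H_i$ lies in a single degree, so $\lambda$ acts on it as zero. The finite sum $\sum\chi(\ft)\LM(\ft+kF)$ therefore vanishes on this monomial for a dense set of $\chi$, and so does each term.

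Now put $c(\ft)=\delta d$ if $d\ge2$, and $c(\ft)=(-1)^k(\tau(\ft)-\delta)$ if $d=1$. We claim that
\begin{equation}\label{final}
\str(U^{kd}T)=\varepsilon\,q^k\sum_{\deg\ft=d}\chi(\ft)\,c(\ft).
\end{equation}
If $\chi$ is non-trivial on $I_\pi$, this follows from Lemma \ref{nontrivial} and \eqref{lefschetz}; when $b_1=1$ we also use $\sum_{\deg\ft=d}\chi(\ft)=0$. For $b_1\ge2$ such characters are dense. For $b_1=1$, every other character is constant on the $\spinc$-structures of degree $d$. Both sides of \eqref{final} scale by that constant, so Lemma \ref{trivial} covers these characters. Comparing \eqref{final} with \eqref{traceformula} gives $\LM(\ft+kF)(U^{kd})=\pm c(\ft)$.
\end{proof}

\subsection{Comparison with Seiberg--Witten theory}
\begin{proof}[End of the proof of Theorem A]
One has $\SW_X(\ft)=\pm\SW_Y(\ft)$ by \cite{OT}, and $\SW_Y=\pm\tau$ by Turaev's refinement \cite{Tu2} of the Meng--Taubes theorem \cite{MT}. When $b_1(Y)=1$, Taubes' chamber is the one in which $\SW_Y$ vanishes for $d\ll0$. This deals with $b=0$.

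Suppose $b\ne0$. Choose a loop $\lambda\subset Y$ with $\lambda\cdot b\ne0$, and let $R=S^1\times\lambda$. This is a torus of square zero with $\langle c_1(\ft+b),R\rangle\ne0$. For a metric with a long flat neck around $R$, the unperturbed Seiberg--Witten equations have no solutions \cite{KM}. Since $b^+(X)=b_1(Y)$, we get $\SW(\ft+b)=0$ when $b_1(Y)\ge2$.

If $b_1(Y)=1$, then $b=kF$, and we take $R\cdot F=1$. The period point of the stretched metric is close to $[R]$, and $\langle c_1(\ft+kF),R\rangle=2k$. So this metric lies in Taubes' chamber if $k<0$, and in the opposite chamber if $k>0$. In the first case $\SW=0$. In the second, $\SW$ is the wall-crossing term. For $b_1(X)=2$ and $\dim(\fs)\ge0$, that term is $\pm\frac12\langle c_1(\fs)\,y_1y_2,[X]\rangle$, where $y_1,y_2$ is a basis of $H^1(X;\Z)$ \cite{LL}. Here $y_1y_2$ is dual to $\pm F$. Thus $\SW(\ft+kF)=\pm d\,U^{kd}$ for $d\ge1$, and it is zero for $d\le0$. Comparison with (1)--(4) completes the proof.
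\end{proof}

\begin{Rk}
For $S^1\times Y$, the discrepancy in degree $d=1$ is removed by replacing $U$ with $\tilde U=U+q$. Indeed, with the signs of \eqref{final},
\[ \sum_{j=0}^k\binom kj\LM(\ft+jF)(U^j)=\pm\delta=\pm\SW(\ft+kF)(U^k). \]
Heuristically, adding a fibre to a curve raises the dimension by $2d$, and a fibre can absorb one point constraint. So for $d=1$ the Gromov invariant counts curves containing whole fibres, which are not sections. The simplest instance is $\sym^0(S^2)$, where $U=0$ but $\tilde U=q$. In particular, the relation $U^{n+1}=1$ for $\sym^n(S^2)$ in \cite[Section 6.1]{P2} requires $n\ge1$.
\end{Rk}

\section{Counterexamples}\label{examples}

\subsection{A product with a torus}
\begin{proof}[Proof of Theorem B(a)]
Let $Y=S^1\times\Sigma_g$, with $f$ the projection to $S^1$. Then $\fs=\ft+kF$, where $\ft$ corresponds to $g[S^1]$ and has degree $d=1$. The torsion of $Y$ is $(1-z)^{2g-2}$ with $z=[S^1]$, so $\tau(\ft)=\pm\binom{2g-2}{g}$. As $\delta=0$, Theorem A gives the values of $\LM(\fs)$ and $\SW(\fs)$.

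Now choose a homotopically non-trivial map $\psi\colon\Sigma_g\to S^1$, and put $f'(s,x)=s+\psi(x)$. This is another fibration of $Y$ with fibre $\Sigma_g$. Its fibre class $F'$ is not proportional to $F$. Since $c_1(\ft)$ is dual to $2[S^1]$, the degree of $\fs$ is again $1$, so $\fs$ is admissible. Case (4) of Theorem A gives $\LM(\fs)=0$ for $\mathrm{id}\times f'$.
\end{proof}

\begin{Rk}
For $g=2$ this can be checked directly. The surface $\sym^2(\Sigma_2)$ is the blow-up of the Jacobian at a point, with exceptional curve $\theta-\eta$. One has $\eta*\eta=\eta^2+q(\theta-\eta)$, and the products of $\eta$ with classes from the Jacobian are undeformed \cite{BT}. So $U$ has a single non-zero eigenvalue, namely $-q$, and $\str(U^k)=(-q)^k$.
\end{Rk}

\subsection{A ruled surface}
\begin{proof}[Proof of Theorem B(b)]
We have
\[ \dim(\fs)=\beta^2+\langle c_1(X),\beta\rangle=2n+(2n+2-2g)=0. \]
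Also $\langle c_1(\fs),[S^2]\rangle=4>0$. So a product metric of positive scalar curvature, with small $S^2$ factor, lies in the chamber opposite to Taubes', and the invariant vanishes there. The wall-crossing term for a ruled surface is $\pm\big(\frac12\langle c_1(\fs),[S^2]\rangle\big)^g$ \cite{LL}. Hence $\SW(\fs)=\pm2^g$.

For the projection to $S^2$ we have $\nu=n$ and $2\nu=g-1$, so $\fs$ is admissible. A section in the class $\beta$ is a map $S^2\to\sym^n(\Sigma_g)$ of $\eta$-degree $1$. A general curve of genus $2n+1$ has no pencil of degree $n$ \cite{ACGH}, so its $n$th symmetric product contains no rational curves. For the product complex structure the moduli space is therefore empty, and $\LM(\fs)=0$.

For the projection to $\Sigma_g$ we have $\nu=1$ and $d=2$, so $\fs$ is again admissible. The invariant counts maps $\Sigma_g\to\PS^1$ of degree $n$. In the quantum cohomology of $\PS^1$ one has $\eta*\eta=q$, and each handle of the domain acts as $2\eta$. By the gluing law, the count is the coefficient of $q^n\eta$ in $(2\eta)^{*g}$, which is $2^g$.
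\end{proof}

\subsection{A simply connected example}
\begin{proof}[Proof of Theorem B(c)]
Let $(x,t)$ be affine coordinates on $\PS^1\times\PS^1$. Let $p(x,t)$ be a general linear combination of the monomials
\[ x^it^j,\qquad0\le i\le2g+1,\quad0\le j\le4,\quad2i+j\ge4. \]
Consider the double cover $y^2=x\,p(x,t)$, whose branch curve has bidegree $(2g+2,4)$. Since $p(0,t)$ is a multiple of $t^4$, the two parts of the branch curve meet only at the origin. Our linear system contains $x^2$ times every form of bidegree $(2g-1,4)$. So away from the origin $\{p=0\}$ is smooth, and its tangencies with the lines $t=\text{const}$ are simple and occur at distinct non-zero values of $t$.

Give $(x,t,y)$ the weights $(2,1,3)$. The only singular point of the cover has leading term $y^2=x(ax^2+bxt^2+ct^4)$, with $a,b,c$ general. It is a simple elliptic singularity, resolved by the weighted blow-up. The exceptional curve $F_1$ is elliptic, with $F_1^2=-1$ and discrepancy $-1$. The functions $t$ and $x$ vanish along $F_1$ to orders $1$ and $2$. Let $X$ be the resolution.

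The map $t\colon X\to\PS^1$ is a Lefschetz fibration of genus $g$. Its fibre over $0$ is $F_1+F_2$, where $F_2$ is the normalisation of $y^2=x\,p(x,0)$ and $F_1\cdot F_2=1$. The other singular fibres are irreducible. The strict transform $E$ of $\{x=y=0\}$ is a section meeting $F_1$. Put
\[ \beta=E+F_1. \]
The map $x\colon X\to\PS^1$ is an elliptic fibration whose only multiple fibre is $x^{-1}(0)=2\beta$. Hence $\beta\cdot E=\beta\cdot F_1=0$, and so $\beta^2=0$ and $E^2=-1$. The canonical class is
\[ K_X=(g-1)\cdot2\beta-F_1=(2g-3)\beta+E. \]

Contracting $E$ gives a minimal elliptic surface over $\PS^1$ with one double fibre. By the canonical bundle formula it has $\chi(\mathcal O)=g$, so it is the surface $E(g)_2$. It is simply connected, with $b^+=2g-1$. Its Seiberg--Witten invariants on multiples of the half-fibre are given by \cite{FS}
\[ \sum_j\SW(j\beta)z^j=\pm(1-z^2)^{g-2}(1+z). \]
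By the blow-up formula, the $\spinc$-structure $\fs$ on $X$ corresponding to $\beta$ has $\SW(\fs)=\pm1$. Moreover $\dim(\fs)=\beta^2-K_X\cdot\beta=0$.

We have $\beta\cdot F_1=0$ and $\beta\cdot F_2=1$. So $\nu=1$, and $\fs$ is admissible for $g\ge3$. The relative Hilbert scheme of one point is $X$ itself. Any smooth section $u$ of $X\to S^2$ has the vertical tangent bundle as its normal bundle, so it satisfies
\[ \langle c_1(X),[u]\rangle=2+[u]^2. \]
The class $\beta$ does not satisfy this equation. It contains no sections at all, and therefore $\LM(\fs)=0$.
\end{proof}

\end{document}
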